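\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\tw}{\circledast}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\LP}{L^\Phi_\om(G)}
\newcommand{\SP}{\Sm^\Phi_\om(G)}

\begin{document}

\title{Twisted Orlicz algebras and the GRS-condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
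Let $G$ be a compactly generated group of polynomial growth or, more generally, an $\FC^-$-hypercentral locally compact group. Let $\om$ be a symmetric weight for which the Orlicz space $\LP$ is a convolution algebra. We prove that $\om$ satisfies the GRS-condition if and only if, for every continuous 2-cocycle, the closure of $C_c(G)$ in $\LP$ is symmetric under the twisted convolution. It is then inverse-closed in the twisted group algebra. The same holds for $\LP$ itself if $\Phi\in\Delta_2$ or if $\om$ satisfies the decomposition condition of \"Oztop and Samei. For weighted $L^p$-algebras, this answers a question of Kuznetsova and Molitor-Braun. We also show that the theorem fails on every countable discrete group outside this class, and that without an additional hypothesis the full Orlicz algebra can be non-symmetric, even for a polynomially bounded weight on $\Z$.
\end{abstract}

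\maketitle

A Banach $*$-algebra is symmetric if every element of the form $a^*a$ has non-negative spectrum. For convolution algebras, this is the non-commutative form of Wiener's lemma. Ludwig proved that $L^1(G)$ is symmetric when $G$ is nilpotent \cite{Lu}, and Losert did so for all compactly generated groups of polynomial growth \cite{Lo2}. On the latter groups, the weighted case is settled as well. By the work of Fendler, Gr\"ochenig, Leinert, Ludwig and Molitor-Braun (\cite{FGLLM}, \cite{FGL}), $L^1_\om(G)$ is symmetric exactly when the symmetric weight $\om$ satisfies the GRS-condition
$$\lim_{n\to\infty}\om(s^n)^{1/n}=1 \qquad (s\in G).$$

For suitable weights, $L^p_\om(G)$ is a convolution algebra also when $p>1$. Kuznetsova and Molitor-Braun \cite{KM} proved the symmetry of such algebras for GRS-weights when either $G$ is abelian or $\om$ is weakly subadditive. In the introduction of \cite{KM}, they asked whether the GRS-condition suffices on every compactly generated group of polynomial growth. \"Oztop and Samei \cite{OS} replaced $L^p$ with an Orlicz space $L^\Phi$ and allowed the convolution to be twisted by a 2-cocycle. They showed that $\LP$ is an algebra if $\om$ satisfies the decomposition condition
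$$\frac{\om(st)}{\om(s)\om(t)}\le u(s)+v(t)\qquad (s,t\in G)$$
with $u,v$ in the complementary Orlicz space. They obtained symmetry when, more restrictively, $\om$ is the product of a GRS-weight and a weakly subadditive weight whose reciprocal lies in that space. This covers the usual subexponential weights. As they point out after \cite[Theorem 5.1]{OS}, it remained unclear how to get a result for Orlicz algebras that matches the one for $L^1_\om(G)$.

Later, Samei and Shepelska \cite{SS} established norm-controlled inversion in weighted $\ell^p$-algebras under the decomposition condition and a further integrability assumption, which can be met on some groups of intermediate growth. Orlicz algebras on locally elliptic groups are studied in \cite{Ca}. The non-abelian results of \cite{KM}, \cite{OS} and \cite{SS} all rest on differential norm inequalities derived from the decomposition condition, and this condition already fails for tensor products of the standard weights (Example \ref{E:product}). In the unweighted case, Omland \cite{Om} has recently shown that, for discrete $G$, $\ell^1(G)$ is symmetric if and only if $G$ is FC-hypercentral.

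Our purpose is to prove the full analogue of the $L^1$-theorem. We work with $\FC^-$-hypercentral groups. This class contains the compactly generated groups of polynomial growth, the nilpotent locally compact groups and the discrete FC-hypercentral groups. We assume only that $\LP$ is a convolution algebra, and we write $\SP$ for the closure of $C_c(G)$ in it. Our main result, Theorem \ref{T:main}, says that \emph{$\om$ satisfies the GRS-condition if and only if all the twisted algebras $(\SP,\tw)$ are symmetric, if and only if they are all inverse-closed in the corresponding twisted group algebras}. The same is true of $\LP$ if $\Phi\in\Delta_2$ or if the decomposition condition holds. This answers the question in \cite{KM}, and it contains the symmetry assertions of \cite[Theorems 5.1, 5.2 and 5.8]{OS}.

The new ingredient is the formula
$$r(f)=\int_G f(s)\,ds\qquad (f\ge 0)$$
for the spectral radius in the untwisted Orlicz algebra (Section \ref{S:radius}). Since $|f\tw g|\le |f|*|g|$, it controls all cocycles at once. To prove it, we find a translation invariant element in a cone of positive eigenfunctionals of $f$. The fixed point theorem that we use (Section \ref{S:cones}) is an abstract version of the method of Ludwig \cite{Lu}, which was adapted to weights in \cite{FGLLM} and to transfinite series in \cite{Om}. Those papers work with cones of sesquilinear forms and normalize a form by translating it, a step that is particular to the $L^1$-norm. A positive eigenfunctional can be normalized by convolving it with a positive function, and this is available for every Orlicz norm.

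In Section \ref{S:sharp}, we show that the hypotheses cannot be dropped. Every countable discrete group that is not FC-hypercentral carries a GRS-weight for which all the spaces $\ell^p_\om(G)$, $1\le p<\infty$, are algebras that are neither symmetric nor inverse-closed in $\ell^1(G)$. Moreover, there are a Young function and a polynomially bounded weight for which $\ell^\Phi_\om(\Z)$ is a non-symmetric algebra.

We do not consider spaces that are closed under a twisted convolution only because of cancellation, such as $L^2(\R^2)$ with the Weyl cocycle. The criteria of \cite{OS} do not produce such algebras either.

\section{Preliminaries}

In this section, we fix our notation and state the known results that we use. Throughout, $G$ is a unimodular locally compact group with Haar measure $ds$, and $|E|$ is the Haar measure of a set $E$. Discrete groups carry the counting measure.

\subsection{Weighted Orlicz spaces}

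We refer to \cite{RR} for Orlicz spaces. A {\it Young function} is here a convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes precisely at $0$. Its complementary function is $\Psi(y)=\sup_{x\geq0}(xy-\Phi(x))$, which may take the value $\infty$. The space $L^\Phi(G)$ consists of the measurable functions for which
$$N_\Phi(f)=\inf\Big\{k>0:\int_G\Phi(|f(s)|/k)\,ds\le1\Big\}$$
is finite, and $L^\Psi(G)$ is defined in the same way. By H\"older's inequality, $fu\in L^1(G)$ for $f\in L^\Phi(G)$ and $u\in L^\Psi(G)$.

A {\it symmetric weight} is a locally bounded measurable function $\om:G\to(0,\infty)$ such that, for some $C_\om>0$,
$$\om(st)\le C_\om\om(s)\om(t)\quad\text{and}\quad \om(s^{-1})=\om(s)\qquad(s,t\in G).$$
We do not require $\om(e)=1$, since constant factors play no role. A symmetric weight is bounded away from $0$, and by Fekete's lemma the limit
$$\gamma(s)=\lim_{n\to\infty}\om(s^n)^{1/n}\ge1$$
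exists. The {\it GRS-condition} says that $\gamma\equiv1$. We put
$$\LP=\{f:f\om\in L^\Phi(G)\},\qquad \|f\|=N_\Phi(f\om),$$
and we let $\SP$ be the closure of $C_c(G)$ in $\LP$. Both spaces are complex Banach lattices, and $\SP$ contains all bounded measurable functions with compact support. The two spaces coincide if $\Phi\in\Delta_2$, by which we mean that $\Phi(2x)/\Phi(x)$ is bounded on $(0,\infty)$. In particular, $\Phi(x)=x^p$ gives $\SP=L^p_\om(G)$ for $1\le p<\infty$. The translations
$$(\delta_s*f)(t)=f(s^{-1}t),\qquad (f*\delta_s)(t)=f(ts^{-1})$$
have norm at most $C_\om\om(s)$, and they are strongly continuous on $\SP$.

If $f\in\LP$, then each set $\{|f|\om>1/n\}$ has finite measure. Hence there are relatively compact measurable sets $E_1\subseteq E_2\subseteq\cdots$ such that $f$ is bounded on each $E_n$ and vanishes a.e.\ outside their union. We call $(E_n)$ an {\it exhaustion} for $f$.

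\subsection{Twisted Orlicz algebras}

We say that $\LP$ is a {\it convolution algebra} if there is $D>0$ such that
\begin{equation}\label{Eq:alg}
\big\||f|*|g|\big\|\le D\|f\|\|g\|\qquad(f,g\in\LP).
\end{equation}
We say that $\om$ satisfies the {\it decomposition condition} if there is a non-negative $u\in L^\Psi(G)$ with
\begin{equation}\label{Eq:dec}
\frac{\om(st)}{\om(s)\om(t)}\le u(s)+u(t)\qquad(s,t\in G).
\end{equation}
This is the hypothesis of \cite[Theorem 3.3]{OS}, with the two functions there replaced by their sum. For $f,g\geq0$, it gives $(f*g)\om\le (f\om u)*(g\om)+(f\om)*(g\om u)$. Therefore, as in that theorem,
\begin{equation}\label{Eq:diff}
\|f*g\|\le\|f\om u\|_1\|g\|+\|f\|\|g\om u\|_1,
\end{equation}
and \eqref{Eq:alg} follows.

By a {\it cocycle} we mean a continuous map $\sg:G\times G\to\T$ such that $\sg(s,e)=\sg(e,s)=1$ and $\sg(r,s)\sg(rs,t)=\sg(s,t)\sg(r,st)$ for all $r,s,t\in G$. It satisfies $\sg(s,s^{-1})=\sg(s^{-1},s)$. The associated twisted convolution and involution are
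$$(f\tw g)(t)=\int_Gf(s)g(s^{-1}t)\sg(s,s^{-1}t)\,ds,\qquad f^*(t)=\overline{f(t^{-1})\sg(t,t^{-1})}.$$
Under \eqref{Eq:alg}, $(\LP,\tw)$ is a Banach $*$-algebra with bounded multiplication, and $\SP$ is a closed $*$-subalgebra. This is the weighted description of a twisted Orlicz algebra given in \cite[Lemma 4.2]{OS}, where $\sg$ is denoted by $\Omega_\T$. We write $r_\sg$ for the spectral radius in this algebra and $r$ for the one in the untwisted algebra. By Gelfand's formula,
\begin{equation}\label{Eq:dom}
|f|\le g\quad\Longrightarrow\quad r_\sg(f)\le r(g)\qquad (f,g\in\LP).
\end{equation}

\subsection{Symmetric algebras}

We compute spectra after adjoining a unit $1$. A subalgebra $A$ of $B$ is {\it inverse-closed} if every element of $A$ has the same spectrum in $A$ as in $B$. For algebras with a common unit, this is the usual notion. We need two classical theorems on a Banach $*$-algebra $A$ with spectral radius $r_A$ (see \cite[\S41]{BD}). By the Shirali--Ford theorem, $A$ is symmetric if and only if its self-adjoint elements have real spectra. By Pt\'ak's theorem, if $A$ is symmetric, then
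\begin{equation}\label{Eq:Ptak}
P(a):=r_A(a^*a)^{1/2}\ \text{ is a seminorm on $A$ and }\ r_A(a)\le P(a).
\end{equation}
Our involutions are isometric, so this seminorm is continuous.

\subsection{$\FC^-$-hypercentral groups}

For a locally compact group $H$, let $\FC(H)$ be the subgroup of elements with relatively compact conjugacy class.

\begin{defn}[{\cite[Definition 1.10]{Lo4}}]
Put $Z_0(H)=\{e\}$, let $Z_{\alpha+1}(H)/Z_\alpha(H)$ be the closure of $\FC(H/Z_\alpha(H))$, and at limit ordinals take the closure of the union of the previous terms. The group $H$ is {\bf $\FC^-$-hypercentral} if $Z_\alpha(H)=H$ for some ordinal $\alpha$.
\end{defn}

Nilpotent groups clearly have this property. A discrete group has it if and only if it has no non-trivial ICC quotient, and it is then called FC-hypercentral. We use the following facts about a compactly generated locally compact group $H$.
\begin{itemize}
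\item[(F1)] $H$ is $\FC^-$-hypercentral if and only if it has polynomial growth (\cite[Theorem 1]{Lo2} and \cite[Theorem 1.12]{Lo4}).
\item[(F2)] $\FC(H)$ is closed (\cite[Theorem 1.5]{Lo4}).
\item[(F3)] If $\FC(H)=H$, then the closed commutator subgroup of $H$ is compact (\cite[Theorem 3.20]{GM}).
\end{itemize}

\begin{lem}\label{L:structure}
Let $G$ be any $\FC^-$-hypercentral locally compact group. Then:\\
$(i)$ For every compact $V\subseteq G$, $|V^n|$ is bounded by a polynomial in $n$. In particular, $G$ is automatically unimodular.\\
$(ii)$ If $H\ne G$ is a closed normal subgroup, then $G/H$ contains a compact, symmetric, conjugation invariant set $Q$ such that the closed subgroup generated by $Q$ is non-trivial and is either compact or abelian.
\end{lem}

\begin{proof}
(i) Let $G_1$ be a compactly generated open subgroup containing $V$. We show by induction that $G_1\cap Z_\alpha(G)\subseteq Z_\alpha(G_1)$. As $G_1$ is open, $G_1\cap\overline S\subseteq\overline{G_1\cap S}$ for every $S\subseteq G$. This settles limit ordinals, and it reduces the successor step to those $x\in G_1$ whose image lies in $\FC(G/Z_\alpha(G))$. The image of $G_1$ in $G/Z_\alpha(G)$ is an open and closed subgroup isomorphic to $G_1/(G_1\cap Z_\alpha(G))$, so it maps continuously onto $G_1/Z_\alpha(G_1)$. Hence such an $x$ belongs to $Z_{\alpha+1}(G_1)$. Thus $G_1$ is $\FC^-$-hypercentral, and (F1) applies. Finally, if $U$ is a compact neighborhood of $e$ and $\Delta$ is the modular function, then $\Delta(s)^n|U|=|Us^n|$ is polynomially bounded for each $s$. So $\Delta\equiv1$.

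(ii) Since $H$ is closed, the least $\alpha$ with $Z_\alpha(G)\not\subseteq H$ is a successor $\beta+1$, and some element of $\FC(G/Z_\beta(G))$ lies outside $H/Z_\beta(G)$. Its image $x$ is a non-trivial element of $\FC(G/H)$. Let $Q_0$ be the closure of the union of the conjugacy classes of $x$ and $x^{-1}$, and let $N_0$ be the closed subgroup generated by $Q_0$. It is normal in $G/H$. It is also compactly generated, because a compact neighborhood of $e$ in $N_0$ containing $Q_0$ generates a dense open subgroup. As $Q_0\subseteq\FC(N_0)$, (F2) gives $\FC(N_0)=N_0$. By (F3), the closed commutator subgroup of $N_0$ is compact, and it is normal in $G/H$. If it is non-trivial, we take it as $Q$. Otherwise, we take $Q=Q_0$.
\end{proof}

\section{Fixed points in invariant cones}\label{S:cones}

In this section, we isolate the one step of our argument that uses the normal structure of $G$. The induction along normal subgroups is modelled on \cite{Lu}, \cite{FGLLM} and \cite{Om}. Averaging against $e^{-\eps\tau}$, for a length function $\tau$, is a familiar device in fixed point theorems for cones; compare \cite{Je} and \cite{Mo}.

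Let $Y$ be a Banach space with a strongly continuous right action $y\mapsto y\cdot s$ of $G$ by bounded operators. Then $G$ acts on $Y^*$ on the left by $(s\phi)(y)=\phi(y\cdot s)$, and the orbit maps are weak$^*$-continuous. Let $v(s)$ be the norm of the operator defined by $s$. By the uniform boundedness principle, $v$ is bounded on compact sets. All cones below are convex and contain $0$.

\begin{thm}\label{T:cone}
Let $G$ be $\FC^-$-hypercentral, and suppose that $\limsup_n v(s^n)^{1/n}\le1$ for every $s\in G$. Let $\Cc\subseteq Y^*$ be a non-zero weak$^*$-closed $G$-invariant cone with $\Cc\cap-\Cc=\{0\}$. Suppose that a weak$^*$-compact set $K\subseteq\Cc\setminus\{0\}$ meets every non-zero weak$^*$-closed $G$-invariant subcone of $\Cc$. Then $K$ contains a point fixed by $G$.
\end{thm}

\begin{proof}
For a closed normal subgroup $H$, let $K^H$ be the weak$^*$-compact set of $H$-fixed points of $K$. It is non-empty for $H=\{e\}$. If $(H_i)$ is a chain with every $K^{H_i}$ non-empty, then $\bigcap_iK^{H_i}$ is non-empty, and its points are fixed by the closure of $\bigcup_iH_i$. By Zorn's lemma, there is a maximal $H$ with $K^H\ne\emptyset$. Suppose that $H\ne G$.

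Let $X\subseteq Y^*$ be the weak$^*$-closed space of all $H$-fixed functionals. The group $G/H$ acts on $X$, and the norm $\|z\|$ of $z=sH$ on $X$ is at most $v(s)$. Take $Q\subseteq G/H$ as in Lemma \ref{L:structure}(ii), and let $N$ be the closed normal subgroup that it generates. Choose a compact symmetric neighborhood $W$ of $e$ in $N$ with $Q\subseteq W$. Then $W$ generates $N$, and we put $\tau(z)=\min\{n\geq0:z\in W^n\}$. We claim that
\begin{equation}\label{Eq:integrable}
\int_Ne^{-\eps\tau(z)}\|z\|\,dz<\infty\qquad(\eps>0).
\end{equation}
This is clear if $N$ is compact. If $N$ is abelian, choose $F=\{z_1,\dots,z_d\}\subseteq N$ with $W^2\subseteq FW$, so that $W^{n+1}\subseteq F^nW$. The set $F^n$ consists of at most $(n+1)^d$ products $z_1^{k_1}\cdots z_d^{k_d}$ with $k_1+\dots+k_d=n$. By hypothesis, there is $c>0$ such that $\|z_i^k\|\le ce^{\eps k/2}$ for all $i$ and all $k\geq0$. Hence the integral of $\|z\|$ over $W^{n+1}$ is $O((n+1)^de^{\eps n/2})$, and \eqref{Eq:integrable} follows.

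For $\eps>0$, consider the weak$^*$-closed cone
$$\Cc_\eps=\{\psi\in\Cc\cap X:\ e^\eps\psi-q\psi\in\Cc\ \text{ for all }q\in Q\}.$$
It is $G$-invariant because $Q$ is conjugation invariant. To see that it is non-zero, take $\phi\in K^H$ and use \eqref{Eq:integrable} to form the weak$^*$-integral
$$\phi_\eps=\int_Ne^{-\eps\tau(z)}\,z\phi\,dz\in\Cc\cap X.$$
For $q\in Q$ we have $\tau(z)\le1+\tau(q^{-1}z)$, and so
$$e^\eps\phi_\eps-q\phi_\eps=\int_N\big(e^{\eps-\eps\tau(z)}-e^{-\eps\tau(q^{-1}z)}\big)\,z\phi\,dz\in\Cc.$$
Thus $\phi_\eps\in\Cc_\eps$. Since $-\phi\notin\Cc$, the Hahn--Banach theorem gives $y\in Y$ with $\operatorname{Re}\phi(y)>0$ and $\operatorname{Re}\psi(y)\ge0$ for all $\psi\in\Cc$. The continuous function $z\mapsto\operatorname{Re}(z\phi)(y)$ is then non-negative, and it is positive at $e$. Hence $\phi_\eps\neq0$.

It follows that the weak$^*$-compact sets $K\cap\Cc_\eps$ are non-empty. They decrease as $\eps\downarrow0$, so they have a common point $\psi$, which satisfies $\psi-q\psi\in\Cc$ for all $q\in Q$. As $Q$ is symmetric, we also have $q\psi-\psi=q(\psi-q^{-1}\psi)\in\Cc$. Therefore $\psi$ is fixed by $Q$, and hence by the preimage of $N$ in $G$. This contradicts the maximality of $H$.
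\end{proof}

\section{Spectral radius in Orlicz algebras}\label{S:radius}

In this section, we compute the spectral radius of a positive function with respect to the ordinary convolution. We treat $\SP$ first and then pass to $\LP$.

\subsection{The closure of $C_c(G)$}

We begin with a resolvent argument of Kre\u{\i}n--Rutman type.

\begin{lem}\label{L:eigen}
Suppose that $\LP$ is a convolution algebra. Let $f\in\SP$ satisfy $f\ge0$ and $r:=r(f)>0$. Then there is a non-zero $\phi\in\SP^*$, non-negative on non-negative functions, such that
\begin{equation}\label{Eq:eigen}
\phi(f*a)=r\phi(a)\qquad(a\in\SP).
\end{equation}
\end{lem}

\begin{proof}
For $|z|>r$, put $R_z=\sum_{n\ge1}z^{-n}f^{*n}$. Then $(z-f)^{-1}=z^{-1}(1+R_z)$ and $|R_z|\le R_{|z|}$. The spectrum of $f$ contains a point of modulus $r$, and the norm of the resolvent tends to infinity as $z$ approaches it. Hence $\|R_\lambda\|\to\infty$ as $\lambda\downarrow r$. Since $R_\lambda\geq0$ and $\SP$ is a Banach lattice, there is a functional $\psi_\lambda\geq0$ of norm one with $\psi_\lambda(R_\lambda)=\|R_\lambda\|$. Define
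$$\phi_\lambda(a)=\psi_\lambda(R_\lambda*a)/\|R_\lambda\|.$$
Then $\phi_\lambda\geq0$ and $\|\phi_\lambda\|\le D$. From $R_\lambda*f=\lambda R_\lambda-f$, we get
$$\phi_\lambda(f)=\lambda-\frac{\psi_\lambda(f)}{\|R_\lambda\|},\qquad
\phi_\lambda(f*a)=\lambda\phi_\lambda(a)-\frac{\psi_\lambda(f*a)}{\|R_\lambda\|}.$$
Any weak$^*$-cluster point $\phi$ of $\phi_\lambda$, as $\lambda\downarrow r$, satisfies $\phi\geq 0$, $\phi(f)=r$ and \eqref{Eq:eigen}.
\end{proof}

A functional as in the lemma plays the role of a positive eigenfunction of a convolution operator. The next result is therefore related to Margulis' theorem on positive harmonic functions on nilpotent groups \cite{Ma}, although we do not use that theorem.

\begin{thm}\label{T:radius-S}
Let $G$ be $\FC^-$-hypercentral, let $\om$ be a symmetric weight satisfying the GRS-condition, and suppose that $\LP$ is a convolution algebra. Then $\LP$ is continuously included in $L^1(G)$, and
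$$r(f)=\|f\|_1\qquad(f\in\SP,\ f\ge0).$$
\end{thm}

\begin{proof}
Put $Y=\SP$, and let $G$ act by $a\cdot s=a*\delta_s$. Since $v\le C_\om\om$, this action satisfies the growth hypothesis of Theorem \ref{T:cone}. Suppose first that $f\in Y$, $f\ge0$ and $r:=r(f)>0$. Let $\Cc$ be the set of all $\phi\geq0$ in $Y^*$ that satisfy \eqref{Eq:eigen}. This is a weak$^*$-closed $G$-invariant cone with $\Cc\cap-\Cc=\{0\}$, and it is non-zero by Lemma \ref{L:eigen}. The set
$$K=\{\phi\in\Cc:\ \|\phi\|\le2D,\ \phi(f)=r\}$$
is weak$^*$-compact and does not contain $0$.

Let $\Dc$ be a weak$^*$-closed $G$-invariant subcone of $\Cc$, and let $0\neq\phi\in\Dc$. Since $C_c(G)$ is dense in $Y$ and $|\phi(b)|\le\phi(|b|)$, there is $b\in C_c(G)$ with $b\ge0$, $\|b\|\le1$ and $\phi(b)\ge\|\phi\|/2$. The functional
$$\phi'=\frac1{\phi(b)}\int_Gb(s)\,s\phi\,ds$$
belongs to $\Dc$, and $\phi'(a)=\phi(a*b)/\phi(b)$. Hence $\|\phi'\|\le2D$ by \eqref{Eq:alg}, and $\phi'(f)=r$ by \eqref{Eq:eigen}. So $\phi'\in K\cap\Dc$.

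By Theorem \ref{T:cone}, $K$ contains a functional $\phi$ that is invariant under right translations. Its restriction to $C_c(G)$ is positive and non-zero. By the uniqueness of the Haar measure, there is $c>0$ such that $\phi(a)=c\int_Ga$ for $a\in C_c(G)$. In particular,
\begin{equation}\label{Eq:inclusion}
\|a\|_1\le 2Dc^{-1}\|a\|
\end{equation}
for $a\in C_c(G)$. This inequality extends to $Y$ by density, and then to $\LP$ by monotone convergence along an exhaustion. Consequently, $\phi(a)=c\int_Ga$ for all $a\in Y$. Taking $a=f$ in \eqref{Eq:eigen}, we obtain $\|f\|_1^2=r\|f\|_1$, that is, $r=\|f\|_1$.

It remains to remove the assumption $r(f)>0$. If $U$ is a compact symmetric neighborhood of $e$, then $1_U*1_{U^2}\ge|U|1_U$. Iterating, we get $r(1_{U^2})\ge|U|>0$. So the preceding argument applies to at least one function, and \eqref{Eq:inclusion} holds. Since $\|f^{*n}\|_1=\|f\|_1^n$ for $f\ge0$, it gives
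\begin{equation}\label{Eq:lower}
\|f\|_1\le r(f)\qquad(f\in\LP,\ f\ge0).
\end{equation}
Thus the only $f\geq0$ with $r(f)=0$ is $f=0$.
\end{proof}

\subsection{The full Orlicz space}

A functional on $\LP$ is not determined by its values on $C_c(G)$, so the preceding proof does not apply to it. Instead, we show that a positive function can be shrunk into $\SP$ with an arbitrarily small loss of spectral radius. For this, we use the log-convexity of the spectral radius, which goes back to Kingman \cite{Ki}.

\begin{prop}\label{P:shrink}
Suppose that the symmetric weight $\om$ satisfies \eqref{Eq:dec}. Then, for every $f\ge0$ in $\LP$,
$$r(f)=\sup\{r(g):\ g\in\SP,\ 0\le g\le f\}.$$
\end{prop}

\begin{proof}
By \eqref{Eq:dom}, the supremum is at most $r(f)$. So we may assume that $r(f)>0$ and fix $0<\theta<r(f)$. Let $(E_n)$ be an exhaustion for $f$, and write $T_ng=g1_{G\setminus E_n}$.

{\it Step I: If $0\le g\le f$ and $\lambda>r(g)$, then $r(g+T_ng)\le\lambda$ for all large $n$.} Put $R=\sum_{k\ge1}\lambda^{-k}g^{*k}$ and
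$$h_n=(\lambda-g)^{-1}*T_ng=\lambda^{-1}(T_ng+R*T_ng).$$
Since $R*g$ is finite a.e., dominated convergence shows that $h_n\downarrow0$ a.e. As $h_1\om u\in L^1(G)$, a second application gives $\|h_n\om u\|_1\to0$. By \eqref{Eq:diff},
$$r(h_n)^2\le D\|h_n*h_n\|\le2D\|h_1\|\,\|h_n\om u\|_1\longrightarrow0.$$
Take $n$ with $r(h_n)<1$, and let $|z|\ge\lambda$. The Neumann series shows that $|(z-g)^{-1}*T_ng|\le h_n$. Hence, by \eqref{Eq:dom},
$$z-g-T_ng=(z-g)*\big(1-(z-g)^{-1}*T_ng\big)$$
is invertible.

{\it Step II: If $0\le g\le f$ and $r(g)>\theta$, then $r(g-\frac12T_ng)>\theta$ for all large $n$.} Put $g_+=g+T_ng$ and $g_-=g-\frac12T_ng$, so that $g=\sqrt{g_+g_-}$ pointwise. By the Cauchy--Schwarz inequality and induction, $g^{*k}\le\sqrt{g_+^{*k}\,g_-^{*k}}$. For $a,b\geq0$ in $\LP$, we have $2\sqrt{ab}\le ta+t^{-1}b$ for every $t>0$, and so $\|\sqrt{ab}\|^2\le\|a\|\|b\|$. Therefore
$$r(g)^2\le r(g_+)\,r(g_-).$$
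Now apply Step I with $r(g)<\lambda<r(g)^2/\theta$.

{\it Step III.} Put $f_0=f$. By Step II, we can choose $n_1<n_2<\cdots$ such that the functions $f_k=f_{k-1}-\frac12T_{n_k}f_{k-1}$ satisfy $r(f_k)>\theta$. Outside $E_{n_k}$ we have $f_k=2^{-k}f$, and $f_{k-1}-f_k=2^{-k}T_{n_k}f$. So $(f_k)$ converges in norm to a function $g$ with $0\le g\le f$ and $\|T_{n_k}g\|\le2^{-k}\|f\|$. As $g1_{E_{n_k}}$ is bounded and compactly supported, $g\in\SP$. Finally, $r(g)\ge\theta$ because the spectral radius is upper semicontinuous.
\end{proof}

Combining this with Theorem \ref{T:radius-S} and \eqref{Eq:lower}, we obtain the following.

\begin{cor}\label{C:radius-L}
Let $G$ be $\FC^-$-hypercentral, and let $\om$ be a symmetric weight satisfying the GRS-condition and \eqref{Eq:dec}. Then $r(f)=\|f\|_1$ for every $f\ge0$ in $\LP$.
\end{cor}

\section{Symmetry}\label{S:symmetry}

In this section, we prove the main theorem. As in \cite{OS}, we deal with the twisted group algebra first.

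\subsection{Symmetry of twisted group algebras}

The next proposition is known for compactly generated groups of polynomial growth (\cite{Lo2}, \cite[Theorem 5.1]{OS}). For discrete groups and the trivial cocycle, it appears in \cite{Om}, where a twisted version is announced. The proof is Ludwig's argument \cite{Lu}, phrased in terms of Theorem \ref{T:cone}.

\begin{prop}\label{P:L1}
If $G$ is $\FC^-$-hypercentral, then $(L^1(G),\tw)$ is symmetric for every cocycle $\sg$.
\end{prop}

\begin{proof}
For $a\in L^1(G)$, put $(a\tw\delta_s)(t)=a(ts^{-1})\sg(ts^{-1},s)$. These isometries are strongly continuous in $s$ and commute with left multiplications. Moreover,
$$(a\tw\delta_s)\tw\delta_t=\sg(s,t)\,a\tw\delta_{st},\qquad a\tw g=\int_Gg(s)\,a\tw\delta_s\,ds.$$
Let $Y$ be the projective tensor product of $L^1(G)$ with its conjugate space, so that $Y^*$ is the space of bounded sesquilinear forms on $L^1(G)$. Since $|\sg|=1$, the formula
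$$(sB)(a,b)=B(a\tw\delta_s,b\tw\delta_s)$$
defines the dual of a strongly continuous isometric right action of $G$ on $Y$.

Let $f=f^*\in L^1(G)$, and let $\lambda\ne0$ be in its spectrum. We must show that $\lambda$ is real. Replacing $\lambda$ with $\bar\lambda$ if necessary, we may assume that $\lambda-f$ has no right inverse. Then $(\lambda-f)\tw L^1(G)$ is not dense in $L^1(G)$. Indeed, if $\|(\lambda-f)\tw a-f/\lambda\|_1<1$, then $(\lambda-f)\tw(\lambda^{-1}+a)$ would be invertible. Let $h$ be a non-zero bounded functional vanishing on this subspace.

Let $\Cc$ be the cone of positive semidefinite forms $B\in Y^*$ such that
$$B(f\tw a,b)=\lambda B(a,b)\qquad(a,b\in L^1(G)).$$
It is weak$^*$-closed and $G$-invariant, $\Cc\cap-\Cc=\{0\}$, and it contains the non-zero form $h(a)\overline{h(b)}$. For $B\in\Cc$, the map $a\mapsto B(a,a)^{1/2}$ is a continuous seminorm, and so
$$|\lambda|^2B(a,a)=B(f\tw a,f\tw a)\le\|a\|_1^2\,\sup_{s\in G}\,(sB)(f,f).$$
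Since $\|B\|=\sup_{\|a\|_1\le1}B(a,a)$, it follows that for $B\ne0$ some translate of $B/\|B\|$ lies in the weak$^*$-compact set
$$K=\{B\in\Cc:\ \|B\|\le1,\ B(f,f)\ge|\lambda|^2/2\}.$$
By Theorem \ref{T:cone}, $K$ contains a $G$-invariant form $B$. Invariance gives $B(a\tw\delta_s,b)=\sg(s,s^{-1})B(a,b\tw\delta_{s^{-1}})$. Integrating this against $g\in L^1(G)$, we get $B(a\tw g,b)=B(a,b\tw g^*)$. Hence
$$\lambda B(f,f)=B(f\tw f,f)=B(f,f\tw f)=\bar\lambda B(f,f).$$
As $B(f,f)>0$, $\lambda$ is real.
\end{proof}

\subsection{Symmetry of twisted Orlicz algebras}

We can now state the main result.

\begin{thm}\label{T:main}
Let $G$ be an $\FC^-$-hypercentral locally compact group, let $\Phi$ be a Young function, and let $\om$ be a symmetric weight such that $\LP$ is a convolution algebra. Let $A=\SP$. If $\Phi\in\Delta_2$, or if $\om$ satisfies \eqref{Eq:dec}, we also allow $A=\LP$. Then the following are equivalent:\\
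$(i)$ $\om$ satisfies the GRS-condition;\\
$(ii)$ $A\subseteq L^1(G)$, and $r(f)=\|f\|_1$ for every $f\ge0$ in $A$;\\
$(iii)$ for every cocycle, $(A,\tw)$ is an inverse-closed subalgebra of $(L^1(G),\tw)$;\\
$(iv)$ for every cocycle, $(A,\tw)$ is symmetric;\\
$(v)$ $(A,*)$ is symmetric.\\
If $G$ is discrete, they are also equivalent to:\\
$(vi)$ for some cocycle, $(A,\tw)$ is symmetric.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem \ref{T:radius-S} together with Corollary \ref{C:radius-L}.

(ii)$\Rightarrow$(iii). By \eqref{Eq:dom}, $r_\sg(d)\le r(|d|)=\|d\|_1$ for every $d\in A$. Let $a\in A$, and suppose that $1-a$ has an inverse $1-b$ with $b\in L^1(G)$. Since $A$ is dense in $L^1(G)$, we can choose $c\in A$ so close to $b$ that
$$(1-a)\tw(1-c)=1-d_1,\qquad(1-c)\tw(1-a)=1-d_2,$$
where $d_1,d_2\in A$ have $L^1$-norm less than $1$. Then $r_\sg(d_i)<1$, so both products are invertible in the unitization of $A$. Hence so is $1-a$. Scaling $a$, we see that its two spectra agree.

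(iii)$\Rightarrow$(iv) follows from Proposition \ref{P:L1}, and (iv)$\Rightarrow$(v)$\Rightarrow$(vi) is trivial.

(v)$\Rightarrow$(i). Let $P$ be the seminorm in \eqref{Eq:Ptak}. Since $(\delta_s*a)^**(\delta_s*a)=a^**a$, we have $P(\delta_s*a)=P(a)$. Let $f$ be bounded, measurable and compactly supported. For $a\in\SP$, the Bochner integral $f*a=\int_Gf(s)\,\delta_s*a\,ds$ gives $P(f*a)\le\|f\|_1P(a)$. Therefore
$$r(f)^{n+1}\le P(f^{*(n+1)})\le\|f\|_1^n\,P(f)$$
for all $n$, and so $r(f)\le\|f\|_1$.

Fix a compact symmetric neighborhood $U$ of $e$. Let $s\in G$, and take $f=1_{UsU}$. If $x\in s^kU$ and $t\in s^{k+1}U$, then $x^{-1}t\in UsU$. Hence $1_{s^kU}*f\ge|U|\,1_{s^{k+1}U}$, and so
$$1_U*f^{*n}\ge|U|^n\,1_{s^nU}.$$
On $s^nU$, the weight is at least $\om(s^n)/(C_\om\sup_U\om)$. Taking norms and $n$-th roots, we obtain
$$|U|\,\gamma(s)\le r(f)\le|UsU|.$$
Replacing $s$ with $s^m$ gives $\gamma(s)^m\le|Us^mU|/|U|$. By Lemma \ref{L:structure}(i), the right side is bounded by a polynomial in $m$. Thus $\gamma(s)=1$.

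(vi)$\Rightarrow$(i) for discrete $G$. The point mass $\delta_s$ is a unitary element of $(A,\tw)$, and its $n$-th power is $\delta_{s^n}$ times a scalar of modulus one. So $\gamma(s)=r_\sg(\delta_s)\le P(\delta_s)=1$.
\end{proof}

\subsection{Groups with polynomial growth}

By (F1), the theorem applies to all the groups considered in \cite{KM} and \cite[Section 5]{OS}. We record the two cases that motivated this paper.

\begin{cor}\label{C:PG}
Let $G$ be a compactly generated group of polynomial growth, and let $\om$ be a symmetric weight on $G$.\\
$(i)$ Let $1\le p<\infty$, and suppose that $L^p_\om(G)$ is a convolution algebra. Then it is symmetric if and only if $\om$ satisfies the GRS-condition. In that case, $(L^p_\om(G),\tw)$ is symmetric for every cocycle.\\
$(ii)$ Let $\Phi$ be any Young function, and suppose that $\om$ satisfies \eqref{Eq:dec}. Then $(\LP,\tw)$ is symmetric for every cocycle if and only if $\om$ satisfies the GRS-condition.
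\end{cor}

\begin{rem}
(i) The case $p=1$ gives \cite[Theorem 5.1]{OS}. The weights in \cite[Theorems 5.2 and 5.8]{OS} satisfy \eqref{Eq:dec}, as is shown there. They also satisfy the GRS-condition. This is immediate for the subexponential weights, and if $\om(st)\le C(\om(s)+\om(t))$, then $\om(s^{2^k})\le(2C)^k\om(s)$.

(ii) Let $G$ be as in the corollary, with a compact generating neighborhood $U$ of $e$, and let $1<p<\infty$ have conjugate index $q$. Suppose that $\om^{-q}*\om^{-q}\le C\om^{-q}$ and
$$\sum_{n\ge16}\frac{\ln(\ln n)\,\ln(\sup_{U^n}\om)}{1+n^2}<\infty.$$
It is proved in \cite{KM} that $L^p_\om(G)$ then has the Wiener property, provided that it is symmetric. The series diverges if $\gamma(s)>1$ for some $s$. So, by Corollary \ref{C:PG}, this proviso can be deleted.
\end{rem}

\begin{exm}\label{E:product}
For $i=1,2$, let $G_i$ be a non-compact group of polynomial growth, such as the Heisenberg group, generated by a compact symmetric neighborhood $U_i$ of $e$. Let $\tau_i$ be the corresponding length function. Fix $0<\alpha<1$ and $1<p<\infty$, and put $\om_i=e^{\tau_i^\alpha}$. Each $L^p_{\om_i}(G_i)$ is a convolution algebra \cite[Theorem 5.8]{OS}. On $G=G_1\times G_2$, consider the GRS-weight $\om(s_1,s_2)=\om_1(s_1)\om_2(s_2)$. By Minkowski's inequality and \eqref{Eq:alg} for $G_2$,
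$$\|(f*g)(t,\cdot)\|_{L^p_{\om_2}}\le D\int_{G_1}\|f(s,\cdot)\|_{L^p_{\om_2}}\|g(s^{-1}t,\cdot)\|_{L^p_{\om_2}}\,ds.$$
Applying \eqref{Eq:alg} for $G_1$, we see that $L^p_\om(G)$ is a convolution algebra. By Corollary \ref{C:PG}, $(L^p_\om(G),\tw)$ is symmetric for every cocycle.

On the other hand, $\om(st)\ge e^{-4}\om(s)\om(t)$ for $s\in G_1\times U_2$ and $t\in U_1\times G_2$. Both sets have infinite measure, so a function in $L^q(G)$ takes arbitrarily small values on each of them. Thus \eqref{Eq:dec} fails, and the criteria of \cite{OS} and \cite{SS} do not apply.
\end{exm}

\section{Sharpness of the hypotheses}\label{S:sharp}

In this section, we construct two families of counterexamples on discrete groups. In both, the weight comes from the following standard way of producing subconvolutive functions.

\begin{lem}\label{L:subconv}
Let $G$ be discrete, and let $m=m^*\in\ell^1(G)$ be strictly positive with $\|m\|_1\le1/2$. Put $w=\sum_{n\ge0}(n+1)^{-2}m^{*n}$, where $m^{*0}=\delta_e$. Then
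$$\|w\|_1\le2,\qquad m\le4w,\qquad m*m\le9w,\qquad w*w\le16w.$$
In particular, $1/w$ and $1/w^{2}$ are symmetric weights.
\end{lem}

\begin{proof}
The first three inequalities are clear. For $0\le i\le n$, one of $i+1$ and $n-i+1$ is at least $(n+2)/2$. Hence
$$\sum_{i=0}^n\frac1{(i+1)^2(n-i+1)^2}\le\frac{8}{(n+2)^2}\cdot\frac{\pi^2}6\le\frac{16}{(n+1)^2},$$
which gives the fourth. Finally, $w=w^*$ and $w(s)w(t)\le(w*w)(st)\le16w(st)$.
\end{proof}

\subsection{The hypothesis on the group}

For $p=1$, the equivalence of (i) and (ii) below is a weighted form of Omland's theorem \cite{Om}, and (ii)$\Rightarrow$(i) then follows from his result by taking $\om=1$. Our proof, like his, uses the switching elements of \cite{FHTV}. We arrange them in the dyadic pattern of Kakutani's weighted shift.

\begin{thm}\label{T:group}
Let $G$ be a countable discrete group, and let $1\le p<\infty$. Consider all symmetric GRS-weights $\om$ for which $\ell^p_\om(G)$ is a convolution algebra. The following are equivalent:\\
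$(i)$ $G$ is FC-hypercentral;\\
$(ii)$ for every such $\om$, $\ell^p_\om(G)$ is symmetric;\\
$(iii)$ for every such $\om$, $\ell^p_\om(G)$ is an inverse-closed subalgebra of $\ell^1(G)$.\\
If $(i)$ fails, then a single weight violates both $(ii)$ and $(iii)$ for all $p$. It can be chosen with $1/\om\in\ell^1(G)$ and $\om(s^n)=O(n^4)$ for each $s\in G$.
\end{thm}

\begin{proof}
By Theorem \ref{T:main}, (i) implies (ii) and (iii). Suppose that (i) fails, and let $\pi$ be a homomorphism from $G$ onto a non-trivial ICC group $\Gamma$.

For every finite $W\subseteq\Gamma$, there is $g\in\Gamma$ such that $(x,y)\mapsto xgy$ is injective on $W\times W$. Indeed, if $xgy=x'gy'$ for two different pairs, then $gag^{-1}=b$ with $a\in WW^{-1}\setminus\{e\}$ and $b\in W^{-1}W$. For given $a$ and $b$, such elements $g$ lie in one coset of the centralizer of $a$, which has infinite index. By Neumann's lemma \cite[Lemma 4.1]{Ne}, finitely many cosets of subgroups of infinite index do not cover $\Gamma$.

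Let $N=2^{12}$, and take a set $W_0\subseteq G$ of $N$ elements on which $\pi$ is injective. By the preceding paragraph, we can successively choose $g_k\in G$ so that, with $W_k=W_{k-1}g_kW_{k-1}$, the map $\pi$ is injective on $W_k$ and
$$1_{W_k}=1_{W_{k-1}}*\delta_{g_k}*1_{W_{k-1}},\qquad|W_k|=N^{2^k}.$$
Enumerate $G=\{s_1,s_2,\dots\}$, and put
$$\mu=\sum_{k\ge1}2^{-k}\Big(\delta_{g_k}+\sum_{n\ge1}n^{-2}\delta_{s_k^n}\Big),\qquad m=\frac{\mu+\mu^*}{4\|\mu\|_1}.$$
Let $w$ be as in Lemma \ref{L:subconv}, and let $\om=1/w^2$. Then $1/\om\in\ell^1(G)$, so $\ell^p_\om(G)\subseteq\ell^1(G)$. Since $m\le4w$, there is $C>0$ such that
$$\om(g_k)\le C4^k,\qquad\om(s_k^n)\le C4^kn^4\qquad(k,n\ge1).$$
In particular, $\om$ satisfies the GRS-condition. Moreover, $w^2*w^2\le(w*w)^2\le256w^2$. Hence
$$\om(t)\,(|a|*|b|)(t)\le256\sup_{s\in G}|(a\om)(s)|\,|(b\om)(s^{-1}t)|\qquad (a,b\in\ell^p_\om(G)).$$
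Taking $p$-th powers and bounding the supremum by the sum over $s$, we obtain \eqref{Eq:alg}.

Now consider
$$f=\frac1N1_{W_0}+\sum_{k\ge1}8^{-k}\delta_{g_k}\in\ell^1_\om(G)\subseteq\ell^p_\om(G).$$
Put $n_k=2^{k+1}-1$. By induction, $f^{*n_k}\ge a_k1_{W_k}$, where $a_0=1/N$ and $a_k=8^{-k}a_{k-1}^2$. As $\sum_{j\geq1}j2^{-j}=2$, we have $a_k\ge(64N)^{-2^k}$. Since $\|w\|_1\le2$, some $s\in W_k$ satisfies $w(s)\le2/|W_k|$, that is, $\om(s)\ge|W_k|^2/4$. Therefore
$$\|f^{*n_k}\|\ge\tfrac14a_k|W_k|^2\ge\tfrac14(N/64)^{2^k}=\tfrac14\,8^{n_k+1},$$
and $r(f)\ge8$. On the other hand, $\|f\|_1=8/7$. So $\ell^p_\om(G)$ is not inverse-closed in $\ell^1(G)$. It is not symmetric either, for otherwise \eqref{Eq:Ptak} would give
$$r(f)\le P(f)\le\sum_{s\in G}f(s)P(\delta_s)=8/7.$$
This completes the proof.
\end{proof}

In particular, among finitely generated groups, polynomial growth is exactly what is needed for the GRS-condition to imply symmetry. This does not conflict with \cite{SS}, where only special weights on groups of intermediate growth are considered.

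\subsection{The hypothesis on the Young function}

Finally, we show that one cannot take $A=\LP$ in Theorem \ref{T:main} without some further assumption. The Young function below behaves like $x^k$ on the $k$-th of a sequence of long intervals that approach $0$.

\begin{thm}\label{T:Young}
There are a Young function $\Phi$ and a symmetric weight $\om$ on $\Z$, with $\om(n)=O(n^2)$ as $|n|\to\infty$, such that $\ell^\Phi_\om(\Z)$ is a convolution algebra that is not symmetric.
\end{thm}

\begin{proof}
{\it Step I: The Young function.} Put $y_k=2^{-k!}$, so that $y_{k+1}=y_k^{k+1}$. Define $\Phi_0(0)=0$,
$$\Phi_0(x)=x^k\quad(y_{k+1}<x\le y_k,\ k\ge2),\qquad\Phi_0(x)=x\quad(x>y_2).$$
The exponent does not decrease as $x$ decreases. Hence $\Phi_0(x)/x$ is non-decreasing, and
\begin{equation}\label{Eq:Phi0}
\Phi_0(xy)\le\Phi_0(x)\Phi_0(y)\quad(x,y\le1),\qquad\Phi_0(x)\le x^k\quad(x\le y_k).
\end{equation}
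Thus $\Phi(x)=\int_0^x\Phi_0(t)t^{-1}\,dt$ is a Young function with $\Phi_0(x/2)\le\Phi(x)\le\Phi_0(x)$. For a weight $\om$, put $I(f)=\sum_{t\in\Z}\Phi_0(|f(t)|\om(t))$. Then
\begin{equation}\label{Eq:modular}
I(f)\le1\ \Longrightarrow\ \|f\|\le1\ \Longrightarrow\ I(f/2)\le1.
\end{equation}

{\it Step II: The weight.} Let $m_0(t)=c(1+|t|)^{-2}$, with $c$ chosen so that $\|m_0\|_1=1/4$. For $k\ge3$, put $N_k=y_k^{-k}$ and
$$E_k=\{M_k+2^i:1\le i\le N_k\},\qquad u_k=\frac{1_{E_k}}{N_k},\qquad m_k=y_k(u_k+u_k^*+u_k*u_k^*),$$
where the integers $M_k$ are chosen below. Whatever their values, $m=m_0+\sum_{k\ge3}m_k$ is symmetric and $\|m\|_1\le1/2$. Suppose that $M_j$ has been chosen for $3\le j<k$. Put
$$\mu_k=m_0+\sum_{3\le j<k}m_j,\qquad R_k=(\delta_0-\mu_k)^{-1}\in\ell^1(\Z),$$
so that $R_k\ge0$ and $\|R_k\|_1\le2$. Choose $M_k\ge2k\,2^{N_k}$ so large that
\begin{equation}\label{Eq:Mk}
\sum_{j=0}^{k-1}\ \sum_{t\ge M_k/2}R_k^{*(j+1)}(t)\le y_k^k.
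\end{equation}
Let $w$ be as in Lemma \ref{L:subconv}, and let $\om=1/w$. Then $\om\le4/m_0$, which is the required growth bound. We claim that
\begin{equation}\label{Eq:tail}
\sum_{t\ge kM_k}w(t)\le(12y_k)^k\qquad(k\ge3).
\end{equation}
Indeed, $w\le(\delta_0-m)^{-1}$. By the resolvent identity, the $\ell^1$-distance from $(\delta_0-m)^{-1}$ to
$$(\delta_0-\mu_k-m_k)^{-1}=\sum_{j\ge0}m_k^{*j}*R_k^{*(j+1)}$$
is at most $4\sum_{j>k}3y_j\le4y_k^k$. The terms of the last series with $j\ge k$ have total mass at most $\sum_{j\ge k}(3y_k)^j2^{j+1}\le4(6y_k)^k$. For $j<k$, the function $m_k^{*j}$ has mass at most $1$ and is supported in $(-\infty,(k-\frac12)M_k]$. So, by \eqref{Eq:Mk}, the terms with $j<k$ put mass at most $y_k^k$ on $[kM_k,\infty)$. Since $5y_k^k+4(6y_k)^k\le(12y_k)^k$, the claim follows.

{\it Step III: The algebra property.} Suppose that $\|f\|,\|g\|\le1$, and put $a=|f|\om/2$ and $b=|g|\om/2$. By \eqref{Eq:modular}, $\sum\Phi_0(a)\le1$ and $\sum\Phi_0(b)\le1$. In particular, $a,b\le1$. We have
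$$\frac{(|f|*|g|)(t)\,\om(t)}{64}=\sum_{s\in\Z}\frac{w(s)w(t-s)}{16w(t)}\,a(s)b(t-s),$$
and the coefficients of $a(s)b(t-s)$ add up to at most $1$. By convexity and \eqref{Eq:Phi0}, the value of $\Phi$ at this number is at most $\sum_s\Phi_0(a(s))\Phi_0(b(t-s))$. Summing over $t$, we obtain \eqref{Eq:alg} with $D=64$.

{\it Step IV: A lower bound.} For $J\ge3$, put $f_J=\sum_{k\ge J}y_k^2u_k$. As $\sum_ky_ku_k\le m\le4w$, we have
$$f_J(t)\om(t)\le4\max\{y_k:k\geq J,\ t\in E_k\},$$
where the maximum of the empty set is $0$. Hence $I(f_J/8)\le\sum_{k\ge J}N_k(y_k/2)^k\le1$, and so $f_J\in\ell^\Phi_\om(\Z)$. We show that
\begin{equation}\label{Eq:rfJ}
r(f_J)\ge1/48\qquad(J\ge3).
\end{equation}
For $k\ge J$, let $\Sigma\subseteq[kM_k,\infty)$ be the set of sums of $k$ distinct elements of $E_k$. Since binary expansions are unique and $N_k\ge2k$,
$$|\Sigma|=\binom{N_k}k\ge\frac{N_k^k}{2^kk!}.$$
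On $\Sigma$ we have $f_J^{*k}\ge k!\,y_k^{2k}N_k^{-k}$. By \eqref{Eq:tail}, $w\le2(12y_k)^k/|\Sigma|$ on at least half of $\Sigma$. At these points, $f_J^{*k}\om\ge\frac12(y_k/24)^k$. So the function $g=2\cdot48^kf_J^{*k}$ satisfies $g\om\ge(2y_k)^k$ there. As $y_{k+1}<(2y_k)^k\le y_k$, it follows that
$$I(g)\ge\frac{|\Sigma|}2\,(2y_k)^{k^2}\ge\frac{2^{k^2}}{2^{k+1}k!}>1.$$
By \eqref{Eq:modular}, $\|2g\|>1$. Thus $\|f_J^{*k}\|\ge\frac14\,48^{-k}$ for all $k\ge J$, which proves \eqref{Eq:rfJ}.

{\it Step V: An upper bound.} Put $\eta_{jk}=y_jy_k$ for $j\ne k$, and $\eta_{kk}=y_k^3$. With all indices at least $J$, we can write
$$f_J*f_J^*=\sum_{j\ne k}\eta_{jk}\,(y_ju_j)*(y_ku_k^*)+\sum_k\eta_{kk}\,y_k\,u_k*u_k^*.$$
Without the factors $\eta_{jk}$, the right side would be at most $m*m+m\le13w$. Hence
$$(f_J*f_J^*)(t)\,\om(t)\le13\max\{\eta_{jk}:\ j,k\ge J,\ t\in E_j-E_k\}.$$
Fix $L\ge1$, and let $J$ be so large that $Ly_J\le1/2$. By \eqref{Eq:Phi0},
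\begin{align*}
N_jN_k\,\Phi_0(L\eta_{jk})&\le L^j(Ly_j)^{k-j}&&(J\le j<k),\\
N_k^2\,\Phi_0(L\eta_{kk})&\le(Ly_k)^k\le2^{-k}&&(J\le k).
\end{align*}
Since $|E_j-E_k|\le N_jN_k$, we conclude that
$$I\Big(\frac L{13}\,f_J*f_J^*\Big)\le\sum_{j,k\ge J}N_jN_k\,\Phi_0(L\eta_{jk})\le\sum_{j\ge J}\big(4L^{j+1}2^{-j!}+2^{-j}\big).$$
The right side is at most $1$ for all large $J$, and then $\|f_J*f_J^*\|\le13/L$. As $L$ is arbitrary and the algebra is commutative, $r(f_J^**f_J)\to0$ as $J\to\infty$. In view of \eqref{Eq:rfJ}, the inequality in \eqref{Eq:Ptak} fails for large $J$. Hence $\ell^\Phi_\om(\Z)$ is not symmetric.
\end{proof}

By Theorem \ref{T:main}, the closed subalgebra $\Sm^\Phi_\om(\Z)$ of this algebra is symmetric. So the distinction between the two Orlicz algebras in that theorem is needed even on the integers.

\end{document}
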